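\documentclass[10pt]{article}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\trans}{^\top}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\brank}{brank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On tensors of border rank $4$ in $\C^{4\times 4\times 4}$:\\ a short proof of Friedland's theorem}
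\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Friedland's set-theoretic equations for the tensors of border
rank at most $4$ in $\C^{3\times 3\times 4}$ and $\C^{4\times 4\times 4}$. The same proof yields the equations of
lower degree of Friedland and Gross, with no computer calculation.
\end{abstract}

\section{Introduction}

Let $\C^{m\times n\times l}=\C^m\otimes\C^n\otimes\C^l$ be the space of complex tensors $\cT=[t_{i,j,k}]$.
The rank of $\cT$ is the least number of terms in an expression $\cT=\sum_i\bu_i\otimes\bv_i\otimes\w_i$.
Write $V_r(m,n,l)$ for the closure of the set of tensors of rank at most $r$. The \emph{border rank}
$\brank\cT$ is the least $r$ with $\cT\in V_r(m,n,l)$. Fixing the $p$-th index of $t_{i,j,k}$ gives a matrix, called a
\emph{$p$-slice} of $\cT$, and $\T_p(\cT)$ denotes the span of the $p$-slices.

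Allman's salmon problem of 2007 asks for the ideal of $V_4(4,4,4)$. The basic equations are
Strassen's commutation conditions \cite{Str}, which have degree $5$:
\begin{equation}\label{comm}
X(\adj Y)Z=Z(\adj Y)X\qquad\text{for all }X,Y,Z\in\T_p(\cT).
\end{equation}
Here $\adj Y$ is the adjugate of $Y$. Landsberg and Manivel found equations of degree $6$ \cite{LM04}, and
stated that \eqref{comm} reduces the set-theoretic problem to $V_4(3,3,4)$ \cite[Corollary 5.6]{LM08}.
Friedland \cite{Fr} found an error in their argument and proved the reduction. He then showed that $V_4(3,3,4)$ is a
zero set of polynomials of degrees $9$ and $16$, and so obtained equations of degrees $5$, $9$ and $16$ for $V_4(4,4,4)$.
Following numerical work of Bates and Oeding \cite{BO}, Friedland and Gross \cite{FG} replaced degree $16$ by
degree $6$. They keep the proof in \cite{Fr} and treat one of its cases by computer algebra.
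For later work on the tensors with all $\dim\T_p(\cT)=\brank\cT$ see \cite{JLP}, and for a recent approach to the
ideal-theoretic problem see \cite{JJ}.

The purpose of this paper is to give a short proof of the theorems of Friedland and of Friedland and Gross, with the
same equations (Theorems \ref{t334} and \ref{t444}). Apart from linear algebra and unique factorization of polynomials,
it uses only the fact that two generic plane conics meet in four points.
In particular we do not assume Strassen's description of $V_4(3,3,3)$, the generic rank of $2\times m\times n$
tensors, or the irreducibility of varieties of commuting matrices, all of which are quoted in \cite{Fr}.

We keep Friedland's two steps, and simplify each of them. View a tensor as a matrix $T$ of linear forms.
For a $3\times3$ matrix, the equations of degree $9$ say that $LT$ and $TR$ are symmetric for some nonzero constant
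matrices $L,R$. The proofs in \cite{Fr,FG} divide into cases according to the dimension of $\T_3(\cT)$, the
dimensions of the two solution spaces, and the ranks and relative position of $L$ and $R$, and bound the border rank case by case.
We observe that one two-parameter degeneration of the symmetric matrices, \eqref{degen}, contains all these
cases except a block diagonal one. That case visibly violates the equations of degree $16$. It also visibly
violates the equations of degree $6$, once these are written as a trace.

In the reduction step the difficulty lies with the tensors for which no $\T_p(\cT)$ contains an invertible matrix.
We choose the direction of slicing so that the rows of $T$ are linearly independent and so are its columns. Three terms
of a Schur complement then make $T$ triangular. The kernel of the triangular matrix can be written down, and
\eqref{comm} leaves two shapes, each settled in a few lines. This replaces the general normal form theorem in
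\cite[\S3]{Fr}, the study of border rank $3$ there, and the case analysis in \cite[\S5]{Fr}.

The paper is arranged as follows. In \S2 we prove two upper bounds for the border rank. In \S3 we find the
triangular form. In \S4 we treat $V_4(3,3,4)$, and in \S5 we treat $V_4(4,4,4)$.

\section{Preliminary results}

Let $\e_i$ be the standard basis vectors and $E_{ij}=\e_i\e_j\trans$.
We identify a tensor $\cT\in\C^{m\times n\times 4}$, whose $3$-slices are $T_1,\dots,T_4$, with the matrix of linear forms
\[T=T(\z)=z_1T_1+z_2T_2+z_3T_3+z_4T_4.\]
All linear forms below are in four variables, and linear dependence always means dependence over $\C$.
The values of $T$ make up $\T_3(\cT)$. The elements of $\T_1(\cT)$ and $\T_2(\cT)$ are the coefficient matrices of the linear
combinations of the rows and of the columns of $T$, respectively. The tensor $\cT$ has rank at most $r$ if and only if
$T=\sum_{i=1}^r\lambda_i\bu_i\bv_i\trans$ with linear forms $\lambda_i$ and constant vectors $\bu_i,\bv_i$.

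Border rank is subadditive, is unchanged by permuting the three factors, and does not increase when linear maps are
applied to the factors. Thus we may transpose $T$, change the variables, or pass to an \emph{equivalent} matrix $PTQ$,
where $P,Q$ are constant and invertible. Since $V_r(m,n,4)$ is closed, it is enough to prove an upper bound for matrices
arbitrarily close to $T$.

\begin{lemma}\label{ldegen}
For all linear forms $a,b,c,d,e,f$ and all $\alpha,\beta\in\C$, the matrix
\begin{equation}\label{degen}
T=\begin{bmatrix}a&b&c\\ \alpha b&d&e\\ \alpha\beta c&\beta e&f\end{bmatrix}
\end{equation}
has border rank at most $4$.
\end{lemma}

\begin{proof}
By continuity assume that $\alpha\beta\ne0$. Then $\diag(\alpha\beta,\beta,1)\,T$ is symmetric, so it suffices to treat a
generic symmetric $T$. Its values form a generic subspace of codimension $2$ in the space of symmetric matrices, given by
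$\tr(Q_1X)=\tr(Q_2X)=0$ with $Q_1,Q_2$ symmetric. The conics $\bu\trans Q_1\bu=0$ and $\bu\trans Q_2\bu=0$ meet in four
points $\bu_1,\dots,\bu_4$, no three of them collinear. The four matrices $\bu_i\bu_i\trans$ are independent and lie in our
subspace, so they span it.
\end{proof}

The next lemma follows from a theorem of Guralnick and Sethuraman \cite{GS}. We prove it directly, by perturbations
that are standard for commuting matrices; see \cite{MT,Gu} for the first step and \cite{HO} for arguments like the last.

\begin{lemma}\label{lcomm}
If $n\le4$ and $A_1,A_2,A_3\in\C^{n\times n}$ commute, then $T=z_1A_1+z_2A_2+z_3A_3+z_4I_n$ has border rank at most $n$.
\end{lemma}

\begin{proof}
We use induction on $n$.

(a) \emph{The $A_i$ are polynomials in two commuting matrices $A,B$.} (This covers $n=1$.)
Giving distinct eigenvalues to the Jordan blocks of $B$ produces a nonderogatory matrix $N$ that commutes with $B$.
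For small $\eps\ne0$ the matrix $M=A+\eps N$ is nonderogatory and commutes with $B$, so $B$ is a polynomial in $M$.
By continuity we may therefore assume that the $A_i$ are polynomials in one matrix $M$, and then that $M$ is diagonalizable.
Now $T$ is similar to a diagonal matrix, and we are done.

(b) \emph{Some $A_i$ has two distinct eigenvalues.} Its generalized eigenspaces split $T$ into a direct sum of smaller
matrices of the same kind, and induction applies.

Outside (b) we may subtract scalars from the $A_i$ and assume that they are nilpotent. Two cases remain.

(c) \emph{Some $A\in\spn(A_1,A_2,A_3)$ has $A^2\ne0$.} If $A$ has one Jordan block, the $A_i$ are polynomials in $A$.
Otherwise $n=4$ and we may take $A=E_{12}+E_{23}$. The nilpotent matrices that commute with $A$ are the linear combinations of
$A,A^2,E_{14},E_{43}$. Since $[E_{14},E_{43}]\ne0$, the components of $A_1,A_2,A_3$ in $\spn(E_{14},E_{43})$ are
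multiples of one matrix $B$. In both situations (a) applies.

(d) \emph{All matrices in $\spn(A_1,A_2,A_3)$ have square zero.} Then $A_iA_j=0$ for all $i,j$, so in a suitable basis
$A_i=\left[\begin{smallmatrix}0&N_i\\0&0\end{smallmatrix}\right]$ with $N_i\in\C^{k\times(n-k)}$.
By (a) we may assume that the $N_i$ are independent. Then $n=4$ and, up to transposition, $k\le2$.
If $k=1$, a change of variables gives $A_1=E_{12}$, $A_2=E_{13}$; put $D=E_{44}$.
If $k=2$, we may take the $N_i$ generic. They span a hyperplane $\{N:\tr(MN)=0\}$ with $M$ invertible, and changes of bases
turn it into the space of symmetric $2\times2$ matrices. So we may take $A_1=E_{13}$, $A_2=E_{24}$; put $D=E_{22}+E_{44}$.
For either $k$, the matrices $A_1,A_2,A_3+\eps D$ commute, and the last one has the eigenvalues $0$ and $\eps$.
Apply (b) and let $\eps\to0$.
\end{proof}

\begin{corol}\label{cinv}
Let $\cT\in\C^{4\times4\times4}$. If some $\T_p(\cT)$ satisfies \eqref{comm} and contains an invertible matrix $Y$,
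then $\brank\cT\le4$.
\end{corol}

\begin{proof}
The space $Y^{-1}\T_p(\cT)$ contains $I_4$, and its elements commute by \eqref{comm}. Apply Lemma \ref{lcomm}.
\end{proof}

We also note that for all square matrices $P,Q$
\begin{equation}\label{adjinv}
(PXQ)\adj(PYQ)(PZQ)=\det(PQ)\,PX(\adj Y)ZQ.
\end{equation}
So \eqref{comm} is preserved by equivalence. It is clearly preserved by transposition.

\section{Singular matrices of linear forms satisfying \eqref{comm}}

The expansion \eqref{schur} below is a classical tool for spaces of matrices of bounded rank \cite{Fl}, and the
spaces of rank $2$ are well understood \cite{EH}. The vectors $\f,\g$ in the case of rank $3$ come from
\cite[Theorem 3.1]{Fr}.

\begin{theo}\label{ttri}
Let $T$ be a $4\times4$ matrix of linear forms with independent rows and independent columns. Assume that $\det T=0$
and that the values of $T$ satisfy \eqref{comm}. Then $T$ or $T\trans$ is equivalent to
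\begin{equation}\label{tri}
\begin{bmatrix}x&a&b&p\\0&c&d&q\\0&0&0&y\\0&0&0&x\end{bmatrix},
\end{equation}
where the forms $x,y$ are independent and one of the following holds.
\begin{enumerate}
\item $a,b,c,d\in\spn(x,y)$.
\item $a=y$ and $c=0$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $r\le3$ be the largest rank of a value of $T$. We may assume that $T(\z_0)=I_r\oplus0$ for some $\z_0$. Write
$T=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$, where $A=[a_{ij}]$ is $r\times r$.
As $\rank T(\z_0+\eps\z)\le r$, the Schur complement $\eps D-\eps^2C(I_r+\eps A)^{-1}B$ vanishes. Expanding in $\eps$ gives
\begin{equation}\label{schur}
D=0,\qquad CB=CAB=CA^2B=0.
\end{equation}
Since $D=0$, the columns of $B$ are independent and so are the rows of $C$.

\emph{Suppose that $r\le2$.} At a generic point $B$ and $C$ are nonzero and $\rank B+\rank C\le r$. Hence $r=2$ and
$\det B=\det C=0$. By unique factorization, a singular $2\times2$ matrix of linear forms has dependent rows or dependent
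columns. So $B$ has dependent rows and $C$ has dependent columns. That is, $B=\f B'$ and $C=C'\g\trans$ with constant
nonzero $\f,\g\in\C^2$, a nonzero row $B'$ and a nonzero column $C'$. By \eqref{schur}, $\g\trans\f=\g\trans A\f=0$.
After a similarity $\f=\e_1$ and $\g=\e_2$, so $a_{21}=0$. Thus $T$ vanishes outside its first row and second column.
Move that column to the last place. The first three entries of the first row are now independent, and so are the last
three entries of the last column. As there are four variables, the spans of these two triples have two independent
forms $x,y$ in common. Operations on the first three columns and the last three rows give \eqref{tri} with $a=y$ and $c=d=0$.

\emph{Suppose that $r=3$.} As $\adj T(\z_0)=E_{44}$, condition \eqref{comm} gives $B(\z)C(\z')=B(\z')C(\z)$.
Fix $\z'$ such that $\f=B(\z')$ and $\g\trans=C(\z')$ are nonzero. Then $B=x\f$ and $C=x\g\trans$ for one linear form $x\ne0$.
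By \eqref{schur} we have $\g\trans\f=0$, so after a similarity $\f=\e_1$ and $\g=\e_3$. The last two equations in \eqref{schur}
now read $a_{31}=0$ and $a_{32}a_{21}=0$. Transposing $T$ and interchanging the indices $1,3$ exchanges $a_{21}$ with $a_{32}$, so we
may assume that $a_{32}=0$. Moving the last column to the front gives \eqref{tri}. The forms $x,y$ are independent because the
last two rows are, and
\begin{equation}\label{atz0}
a=d=y=1,\qquad c=x=0\qquad\text{at the point }\z_0.
\end{equation}

For generic $\z$ the matrix \eqref{tri} has rank $3$, and its right and left kernels are spanned by
\[\bu=(ad-bc,\,-xd,\,xc,\,0)\trans,\qquad \bv=(0,\,0,\,x,\,-y)\trans,\]
evaluated at $\z$. So $\adj T(\z)$ is a nonzero multiple of $\bu\bv\trans$. Let $\w$ be any point with $x(\w)=y(\w)=0$.
Then $\bv\trans T(\w)=0$, while $\bv\trans T(\z_0)\ne0$. Condition \eqref{comm} for $T(\w),T(\z),T(\z_0)$ therefore gives
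$T(\w)\bu=0$. This amounts to two identities between linear forms:
\[a(\w)\,d=b(\w)\,c,\qquad c(\w)\,d=d(\w)\,c.\]
If $c\ne0$, then $c,d$ are independent by \eqref{atz0}. So $a,b,c,d$ vanish at every such $\w$, which is case 1.
If $c=0$, then $a$ vanishes at every such $\w$, so $a=y+\lambda x$ by \eqref{atz0}. A column operation gives case 2.
\end{proof}

\section{Tensors of border rank at most $4$ in $\C^{3\times3\times4}$}

Let $T$ be a $3\times3$ matrix of linear forms. Call $L\in\C^{3\times3}$ a \emph{left symmetrizer} of $T$ if $LT$ is
symmetric, and $R\in\C^{3\times3}$ a \emph{right symmetrizer} if $TR$ is symmetric. Each condition is a system of $12$ linear
equations in $9$ unknowns. Let $C_L,C_R\in\C^{12\times9}$ be the coefficient matrices; they are linear in $\cT$.
Friedland's equations of degree $9$ say that nonzero symmetrizers exist on both sides:
\begin{equation}\label{deg9}
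\rank C_L\le8,\qquad\rank C_R\le8.
\end{equation}
The nine signed maximal minors of any eight rows of $C_L$ are the entries of a $3\times3$ matrix $L$, which we call a
\emph{cofactor matrix} of $C_L$. Under \eqref{deg9} each cofactor matrix is a left symmetrizer, and one of them is nonzero
if $\rank C_L=8$. The same goes for $C_R$. Friedland's equations of degree $16$ are
\begin{equation}\label{deg16}
LR\trans=R\trans L=\tfrac13\tr(LR\trans)\,I_3\quad\text{for all cofactor matrices $L$ of $C_L$ and $R$ of $C_R$.}
\end{equation}
When $T$ is replaced by $PTQ$, its symmetrizers change by
\begin{equation}\label{change}
L\mapsto Q\trans LP^{-1},\qquad R\mapsto Q^{-1}RP\trans,
\end{equation}
so the products $LR\trans$ and $R\trans L$ change by similarities.

To write the equations of degree $6$, let $Y,A,B,C\in\C^{3\times3}$, $\hat Y=\adj Y$, and put
\[h(Y,A,B,C)=(\det Y)^2\tr\big(Y^{-1}A\,[Y^{-1}B,Y^{-1}C]\big)
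=\frac{\tr(\hat YA\hat YB\hat YC)-\tr(\hat YA\hat YC\hat YB)}{\det Y}.\]
If $\det Y=0$, then $\hat Y=\bu\bv\trans$ for some $\bu,\bv$, and both traces in the numerator equal
$(\bv\trans A\bu)(\bv\trans B\bu)(\bv\trans C\bu)$. Since $\det Y$ is irreducible, $h$ is a polynomial, homogeneous of degree $6$.
Applying $X\mapsto PXQ$ to all four arguments multiplies $h$ by $\det(PQ)^2$. The equations of degree $6$ are
\begin{equation}\label{deg6}
h(Y,A,B,C)=0\quad\text{for all }Y,A,B,C\in\T_3(\cT).
\end{equation}

The exceptional matrices in the next lemma were singled out in \cite[\S4]{Fr} and \cite{FG}.

\begin{lemma}\label{lblock}
If $T$ satisfies \eqref{deg9} and has border rank greater than $4$, then $T$ is equivalent to $T'\oplus[e]$, where $e\ne0$ and
the four entries of the $2\times2$ matrix $T'$ are independent.
\end{lemma}

\begin{proof}
By Lemma \ref{ldegen}, neither $T=[t_{ij}]$ nor $T\trans$ is equivalent to a matrix \eqref{degen}.
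A left symmetrizer of rank at least $2$ could be brought by \eqref{change} to $\diag(\alpha,1,1)$, and $T$ would be of the
form \eqref{degen} with $\beta=1$. The same applies to $T\trans$. So $T$ has symmetrizers of rank one on both sides, and by
\eqref{change} we may take them to be $L=\f\e_3\trans$ and $R=\e_3\g\trans$. Then the last row of $T$ is $\f\trans$ times a
linear form, and the last column is $\g$ times a linear form.

Let $e=t_{33}$. If $e=0$, operations on the first two rows and the first two columns give $t_{23}=t_{31}=0$. Moving the last column to
the front makes $T$ upper triangular, which is \eqref{degen} with $\alpha=\beta=0$. So $e\ne0$. All entries of the last row and
column are then multiples of $e$, and $T$ is equivalent to some $T'\oplus[e]$. A linear relation $\tr(MT')=0$ with $M\ne0$ could be
brought by an equivalence to $t_{21}=\alpha t_{12}$, where $\alpha=\rank M-1$. This would again give \eqref{degen}.
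\end{proof}

\begin{theo}\label{t334}
For $\cT\in\C^{3\times3\times4}$ the following are equivalent.
\begin{enumerate}
\item $\brank\cT\le4$.
\item $\cT$ satisfies \eqref{deg9} and \eqref{deg16}. (Degrees $9$ and $16$.)
\item $\cT$ satisfies \eqref{deg9} and \eqref{deg6}. (Degrees $9$ and $6$.)
\end{enumerate}
\end{theo}

\begin{proof}
Conditions 2 and 3 are closed, so to deduce them from 1 we may take
$\cT=\sum_{i=1}^4\bu_i\otimes\bv_i\otimes\w_i$ with generic vectors. After an equivalence, $\T_3(\cT)$ is spanned by
$E_{11},E_{22},E_{33}$ and the matrix of all ones. The symmetrizers are then exactly the scalar matrices. This gives
\eqref{deg9} and, by \eqref{change}, also \eqref{deg16}. Moreover all values of $T$ are symmetric, so transposition shows that the
two traces in the numerator of $h$ are equal. This gives \eqref{deg6}.

Conversely, suppose that \eqref{deg9} holds and $\brank\cT>4$. We show that both \eqref{deg16} and \eqref{deg6} fail.
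Let $T'\oplus[e]$ be as in Lemma \ref{lblock}, and let
$L=\left[\begin{smallmatrix}L'&\f\\ \g\trans&\lambda\end{smallmatrix}\right]$ be one of its left symmetrizers.
Then $L'T'$ is symmetric and $\g\trans T'=e\,\f\trans$. As the entries of $T'$ are independent, $L'=0$ and $\g=0$, and hence $\f=0$.
So the left symmetrizers are the multiples of $E_{33}$, and likewise the right ones. By \eqref{change}, the original $T$ has
$\rank C_L=\rank C_R=8$, and $\rank LR\trans=1$ for nonzero cofactor matrices $L,R$. Thus \eqref{deg16} fails.

Next take an invertible value $Y=Y'\oplus[\eta]$ of $T'\oplus[e]$, and let $A,B,C$ be the values whose $2\times2$ blocks are
$Y'E_{11},Y'E_{12},Y'E_{21}$. Then
\[h(Y,A,B,C)=(\det Y)^2\tr(E_{11}[E_{12},E_{21}])=(\det Y)^2\ne0,\]
so \eqref{deg6} fails.
\end{proof}

The equivalence of 1 and 2 is \cite[Theorem 4.5]{Fr}. The equivalence of 1 and 3 is the result of \cite{FG}.
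Indeed, by \cite[Proposition 2.1]{BO} the sextics that vanish on $V_4(3,3,4)$ form one irreducible
$\mathrm{GL}_3\times\mathrm{GL}_3\times\mathrm{GL}_4$-module, spanned by the ten Landsberg--Manivel polynomials used in \cite{FG}.
The sextics \eqref{deg6} span a nonzero submodule, hence the same space. This identification is not used in any of our proofs.

\section{Tensors of border rank at most $4$ in $\C^{4\times4\times4}$}

Let $\cT\in\C^{4\times4\times4}$, $P_1,P_2,P_3\in\C^{4\times4}$ and $k\in\{1,2,3\}$. Remove the last row and column from each of
the four $k$-slices of $(P_1\otimes P_2\otimes P_3)\cT$. The resulting matrices are the $3$-slices of a tensor
$\cT_k(P_1,P_2,P_3)\in\C^{3\times3\times4}$. The following is \cite[Theorem 5.1]{Fr}; its last sentence is due to \cite{FG}.

\begin{theo}\label{t444}
For $\cT\in\C^{4\times4\times4}$, the inequality $\brank\cT\le4$ is equivalent to the following two conditions together.
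\begin{enumerate}
\item Each of $\T_1(\cT),\T_2(\cT),\T_3(\cT)$ satisfies \eqref{comm}. (Degree $5$.)
\item Each $\cT_k(P_1,P_2,P_3)$ satisfies \eqref{deg9} and \eqref{deg16}. (Degrees $9$ and $16$.)
\end{enumerate}
The same is true with \eqref{deg16} replaced by the equations \eqref{deg6} of degree $6$.
\end{theo}

We first prove the reduction that was stated in \cite{LM08} and established in \cite[Theorem 5.2]{Fr}.

\begin{theo}\label{tred}
If $\cT\in\C^{4\times4\times4}$ satisfies condition 1 of Theorem \ref{t444}, and at least two of the spaces $\T_k(\cT)$ have
dimension $4$, then $\brank\cT\le4$.
\end{theo}

\begin{proof}
Permute the factors so that $\dim\T_1(\cT)=\dim\T_2(\cT)=4$. Then $T$ has independent rows and independent columns.
By Corollary \ref{cinv} we may assume that no $\T_k(\cT)$ contains an invertible matrix. By Theorem \ref{ttri} we may then take
$T$ to be the matrix \eqref{tri}.

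\emph{Case 1: $a,b,c,d\in\spn(x,y)$.} We show that every such matrix has border rank at most $4$. By continuity assume that
$p,q,y,x$ are independent, and take them as $z_1,z_2,z_3,z_4$. The coefficient matrix of the last column of $T$ is then $I_4$.
Those of the other three columns have the form $\left[\begin{smallmatrix}0&N\\0&0\end{smallmatrix}\right]$ with
$N\in\C^{2\times2}$, so they commute. Apply Lemma \ref{lcomm} to these four $2$-slices.

\emph{Case 2: $a=y$ and $c=0$.} Every combination of the rows of $T$, or of its columns, has dependent entries, since its coefficient
matrix is singular. Apply this to the row $(x,y,b+\tau d,p+\tau q)$ and the column $(p+\tau b,q+\tau d,y,x)\trans$, where $\tau\in\C$.
Computing modulo $\spn(x,y)$, we get
\begin{align*}
0&=(b+\tau d)\wedge(p+\tau q)=b\wedge p+\tau\,(b\wedge q+d\wedge p)+\tau^2\,d\wedge q,\\
0&=(p+\tau b)\wedge(q+\tau d)=p\wedge q+\tau\,(b\wedge q-d\wedge p)+\tau^2\,b\wedge d.
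\end{align*}
So all six products of two of $b,d,p,q$ vanish modulo $\spn(x,y)$, and the entries of $T$ lie in a space of dimension $3$.
Perturbing $d$ within this space, we may assume that $x,y,d$ is a basis of it. Now make $b=0$ by using the second row and the first two
columns. Then make $q=0$ by using the third column and the last two rows. The only other entry that changes is $p$. The resulting matrix is the limit,
as $\eps\to0$, of the sum of four terms
\[x\,(\e_1+\eps\e_4)(\e_1+\eps^{-1}\e_4)\trans+y\,(\e_1+\eps\e_3)(\e_2+\eps^{-1}\e_4)\trans
+d\,E_{23}+\big(p-\eps^{-1}(x+y)\big)E_{14}.\]
Hence $\brank\cT\le4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t444}]
If $\cT$ has rank at most $4$, then $T=PDQ$ with $D$ a diagonal matrix of linear forms and $P,Q\in\C^{4\times4}$. Diagonal matrices satisfy
\eqref{comm}, so $\T_3(\cT)$ does by \eqref{adjinv}. By symmetry and continuity, condition 1 holds on $V_4(4,4,4)$.
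Condition 2 and its variant hold there by Theorem \ref{t334}, because $\brank\cT_k(P_1,P_2,P_3)\le\brank\cT$.

Conversely, assume condition 1 and either form of condition 2. By Theorem \ref{tred} we may assume that two of the spaces
$\T_1(\cT),\T_2(\cT),\T_3(\cT)$ have dimension at most $3$. Let $k$ be the index of the remaining one. For suitable invertible
$P_1,P_2,P_3$, every $k$-slice of $(P_1\otimes P_2\otimes P_3)\cT$ has zero last row and column. Hence
$\brank\cT=\brank\cT_k(P_1,P_2,P_3)$, and this is at most $4$ by Theorem \ref{t334}.
\end{proof}

Finally, each condition in Theorem \ref{t444} is a polynomial identity in finitely many auxiliary variables, namely the entries of
$P_1,P_2,P_3$ and the coefficients of the linear combinations of slices. Its coefficients with respect to these variables are homogeneous
polynomials in $\cT$ of the stated degree. So $V_4(4,4,4)$ is the zero set of finitely many polynomials of degrees $5$, $9$ and $16$, and
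also of finitely many polynomials of degrees $5$, $6$ and $9$.

\begin{thebibliography}{99}

\bibitem{BO} D. J. Bates and L. Oeding, Toward a salmon conjecture, \emph{Exp. Math.} 20 (2011), 358--370; arXiv:1009.6181.

\bibitem{EH} D. Eisenbud and J. Harris, Vector spaces of matrices of low rank, \emph{Adv. Math.} 70 (1988), 135--155.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{Fr} S. Friedland, On tensors of border rank $l$ in $\C^{m\times n\times l}$, \emph{Linear Algebra Appl.} 438 (2013),
713--737; arXiv:1003.1968.

\bibitem{FG} S. Friedland and E. Gross, A proof of the set-theoretic version of the salmon conjecture, \emph{J. Algebra} 356 (2012),
374--379; arXiv:1104.1776.

\bibitem{Gu} R. M. Guralnick, A note on commuting pairs of matrices, \emph{Linear Multilinear Algebra} 31 (1992), 71--75.

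\bibitem{GS} R. M. Guralnick and B. A. Sethuraman, Commuting pairs and triples of matrices and related varieties,
\emph{Linear Algebra Appl.} 310 (2000), 139--148.

\bibitem{HO} J. Holbrook and M. Omladi\v{c}, Approximating commuting operators, \emph{Linear Algebra Appl.} 327 (2001), 131--149.

\bibitem{JJ} J. Jagie{\l}{\l}a and J. Jelisiejew, Unrestrictions and concise secant varieties, arXiv:2604.24879.

\bibitem{JLP} J. Jelisiejew, J. M. Landsberg and A. Pal, Concise tensors of minimal border rank, arXiv:2205.05713.

\bibitem{LM04} J. M. Landsberg and L. Manivel, On the ideals of secant varieties of Segre varieties,
\emph{Found. Comput. Math.} 4 (2004), 397--422.

\bibitem{LM08} J. M. Landsberg and L. Manivel, Generalizations of Strassen's equations for secant varieties of Segre varieties,
\emph{Comm. Algebra} 36 (2008), 405--422.

\bibitem{MT} T. S. Motzkin and O. Taussky, Pairs of matrices with property L. II, \emph{Trans. Amer. Math. Soc.} 80 (1955), 387--401.

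\bibitem{Str} V. Strassen, Rank and optimal computation of generic tensors, \emph{Linear Algebra Appl.} 52/53 (1983), 645--685.

\end{thebibliography}

\end{document}
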